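# A gradient estimate for approximation by volume-preserving maps

Claude

*Autonomous unpublished manuscript*

**Abstract.** Policastro bounded the $L^p$ distance from an injective Lipschitz map $u$, with $0<\lambda\le\det Du\le\Lambda$, to the volume-preserving maps by $\|1-\det Du\|_{L^p}$. We prove that the same quantity controls the distance between the gradients, for every $1<p<\infty$ and with no smallness assumption. The main step is to solve $\det D\phi=\rho$ by a homeomorphism of class $W^{1,P}$, for any prescribed $P<\infty$, when $\rho$ is merely measurable and lies between two positive constants.

## 1. Introduction

Throughout, $n\ge2$ and $0<\lambda\le1\le\Lambda$. We write $|A|$ for the operator norm and $J_u=\det Du$.

### Previous results

The main theorem of Policastro [Po, Corollary 2.6] is the following. Let $U\subset\mathbb R^n$ be a bounded Lipschitz domain and $1<p<\infty$. Let $u\in W^{1,\infty}(U;\mathbb R^n)$ be essentially injective, with $\lambda\le J_u\le\Lambda$ and $\operatorname{diam}u(U)\le d$. Then some essentially injective measure-preserving map $S$ satisfies
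$$\int_U|S-u|^p\le C(n,p,\lambda,\Lambda)\,d^p\int_U|1-J_u|^p. \tag{1.1}$$
This is modelled on the rigidity estimate for $SO(n)$ of Friesecke, James and Müller [FJM]. Unlike that estimate, it gives no control of derivatives. In [Po] a gradient bound is obtained only for the linearized constraint $\operatorname{div}v=0$.

To obtain one in the nonlinear setting, we need Sobolev solutions of $\det D\phi=\rho$ for measurable $\rho$ with values in $[\lambda,\Lambda]$. The best results I know for this equation are these.

* **Regular data.** Solutions gain one derivative if $\rho$ is Hölder continuous [Mo, DM], or if $\rho\in W^{m,q}$ with $m\ge1$, $1<q<\infty$ and $mq>n$ [Y].
* **Measurable data.** Rivière and Ye [RY] and McMullen [Mc] constructed Hölder continuous solutions, with an exponent depending on $\lambda,\Lambda$.
* **Optimal transport.** On convex domains this gives solutions in $W^{1,P}_{\rm loc}$ if $\Lambda/\lambda$ is close to $1$, depending on $P$ [Ca]. In general it gives $W^{1,1+\varepsilon}_{\rm loc}$ [DFS, Sc]. Wang's examples [W] show that this $\varepsilon$ must tend to $0$ as $\Lambda/\lambda\to\infty$.
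* **Relaxed problems.** For $P<n$, convex integration gives pointwise solutions, which need not be injective or obey the change of variables formula [KRW]. In the plane there are bi-Sobolev solutions of the inequality $\det D\phi\ge\rho$ [FK].
* **Obstructions.** In general there is no bi-Lipschitz solution [BK, Mc]; see [T] for Lipschitz non-solvability. For unbounded data the expected Sobolev regularity fails [GKL].

### New results

We call $S:U\to\mathbb R^n$ *measure preserving* if it pushes Lebesgue measure on $U$ forward to Lebesgue measure on some measurable set.

**Theorem 1.** *Let $U\subset\mathbb R^n$ be open and $1<p<\infty$. Let $u\in W^{1,p}_{\rm loc}(U;\mathbb R^n)$ be injective outside a null set, with $\lambda\le J_u\le\Lambda$ a.e. and $1-J_u\in L^p(U)$. There is a homeomorphism $\phi$ of $\mathbb R^n$ such that $S=\phi\circ u$ lies in $W^{1,1}_{\rm loc}$, is measure preserving, has $J_S=1$ a.e., and satisfies*
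$$\int_U|DS\,(Du)^{-1}-I|^p\le C\int_U|1-J_u|^p,\qquad C=C(n,p,\lambda,\Lambda). \tag{1.2}$$
*Moreover:*

*(a) If $\operatorname{diam}u(U)\le d$, then the same $S$ satisfies (1.1).*

*(b) If $|Du|\le L$, then*
$$\|DS-Du\|_{L^p(U)}\le C\,L\,\|1-J_u\|_{L^p(U)}. \tag{1.3}$$

*(c) Suppose that $u(U)$ lies in a bounded Lipschitz domain $\Omega$ and $\int_UJ_u=|U|$. Then $\phi$ can be taken equal to the identity outside $\Omega$, with $d=\operatorname{diam}\Omega$ and constants that also depend on $\Omega$. In particular, $S=u$ on $\partial U$ if $u$ is continuous on $\overline U$ and $u(\partial U)\subset\partial\Omega$.*

Since $|1-\det A|\le C(n,L)\operatorname{dist}(A,SL(n))$ for $|A|\le L$, part (b) gives a rigidity estimate for $SL(n)$:
$$\|DS-Du\|_{L^p}\le C(n,p,\lambda,L)\,\|\operatorname{dist}(Du,SL(n))\|_{L^p}.$$
Section 7 shows that the factor $L$ in (1.3) has the optimal order, and that (1.3) fails for $p=1$ and $p=\infty$.

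We do not claim that $S$ is Lipschitz. The map in [Po] is made Lipschitz, without any bound, by a final $L^p$ approximation [Po, Lemma 2.3]. The same step can be applied to our $S$ if only (1.1) is wanted.

Theorem 1 follows from the next result. For $P\ge p$ put
$$N_P(\phi)=\int_{\mathbb R^n}\big(|D\phi-I|^p+|D\phi-I|^P\big).$$

**Theorem 2.** *Let $\Omega$ be $\mathbb R^n$ or a bounded connected Lipschitz domain, and let $1<p\le P<\infty$. Let $\rho:\Omega\to[\lambda,\Lambda]$ be measurable with $\rho-1\in L^p$. If $\Omega$ is bounded, assume $\int_\Omega\rho=|\Omega|$. There is a homeomorphism $\phi$ of $\mathbb R^n$, equal to the identity outside $\Omega$, such that $\phi,\phi^{-1}\in W^{1,P}_{\rm loc}$, $J_\phi=\rho$ a.e. in $\Omega$, and*
$$N_P(\phi)+N_P(\phi^{-1})\le C(\Omega,p,P,\lambda,\Lambda)\int_\Omega|\rho-1|^p .$$

The map $\phi$ depends on $P$, and $P=\infty$ is impossible by [BK, Mc]. By Morrey's inequality, for every $\alpha<1$ there is a solution with $\phi,\phi^{-1}\in C^{0,\alpha}_{\rm loc}$, however large $\Lambda/\lambda$ is. To my knowledge the existence statement and this Hölder consequence are both new.

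### Method

A flow argument proves Theorem 2 when $\|\rho-1\|_\infty\lesssim1/P$. Splitting a general density into such factors does not suffice, because composing the many resulting maps loses the integrability.

The new tool is Proposition 3. After a bi-Lipschitz change of variables close to the identity, a bounded function in $L^p$ is *uniformly* close to a single derivative $\partial_nh$, where $Dh$ lies in every $L^q$ with $q<\infty$. The map $x\mapsto x+h(x)e_n$ then reduces the oscillation of the density as much as we wish, with no loss of exponent.

The change of variables is random, in the spirit of regularization by noise [Da]. The Fourier estimate is of the kind used in velocity averaging [GLPS]. We also use Moser's flow method [Mo] and Lipschitz truncation [AF].

## 2. Preliminaries

Fix $p\in(1,\infty)$. Since $N_P\le2N_Q$ for $p\le P\le Q$, we may always assume $P\ge n^2p$.

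**Chain rule.** Suppose that $u\in W^{1,a}_{\rm loc}$ satisfies $|u^{-1}(E)|\le M|E|$ for all Borel sets $E$. Suppose that $D\phi-I\in L^P(\mathbb R^n)$ and $1/a+1/P\le1$. Then $\phi\circ u\in W^{1,1}_{\rm loc}$ and $D(\phi\circ u)=D\phi(u)Du$. Indeed, the mollifications $\phi_\delta$ are smooth and Lipschitz, and $\phi_\delta-\phi\to0$ in $W^{1,P}$, so one can pass to the limit by Hölder's inequality.

**Compositions and inverses.** Call a homeomorphism $\phi$ of $\mathbb R^n$ *admissible* if it lies in $W^{1,q}_{\rm loc}$ for some $q>n$ and $J_\phi$ lies between two positive constants. Such a map obeys the change of variables formula, and its inverse lies in $W^{1,1}_{\rm loc}$ with $D\phi^{-1}=(D\phi)^{-1}\circ\phi^{-1}$; see [HK]. We have
$$|AB-I|\le|A-I|+|B-I|+|A-I||B-I|,\qquad |A^{-1}-I|\le\frac{|A|^{n-1}}{|\det A|}|A-I|.$$
Hence, with constants depending on the exponents and the Jacobian bounds,
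$$N_P(\phi\circ\psi)\le C\big(N_{2P}(\phi)+N_{2P}(\psi)\big),\qquad N_P(\phi^{-1})\le CN_{nP}(\phi). \tag{2.1}$$
These inequalities hold for all $P\ge p$. In Theorem 2 it therefore suffices to bound $N_P(\phi)$, for arbitrary $P$.

**Compactness.** Let $\phi_k$ be admissible with uniform Jacobian bounds. Suppose that $N_P(\phi_k)$ and $\phi_k(0)$ are bounded and that $J_{\phi_k}\to\rho$ in $L^1_{\rm loc}$. By (2.1) and Morrey's inequality, the $\phi_k$ and their inverses are equicontinuous. A subsequence therefore converges locally uniformly to a homeomorphism $\phi$. We have $N_P(\phi)\le\limsup N_P(\phi_k)$, and $J_\phi=\rho$ by weak continuity of determinants. When $\Omega=\mathbb R^n$ we arrange $\phi_k(0)=0$ by translation.

**Lipschitz truncation** [AF]. If $Dv\in L^2(\mathbb R^n)$ and $\mu>0$, there is a $C\mu$-Lipschitz function $v_\mu$ with
$$|\{v_\mu\ne v\}|\le C\mu^{-2}\|Dv\|_2^2,\qquad \|Dv-Dv_\mu\|_1\le C\mu^{-1}\|Dv\|_2^2. \tag{2.2}$$
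The second bound follows from the first by Cauchy–Schwarz.

**The divergence equation.** Let $\mathcal B=\nabla\Delta^{-1}$ if $\Omega=\mathbb R^n$. If $\Omega$ is bounded, let $\mathcal B$ be Bogovskii's operator, acting on functions of mean zero. Then $\operatorname{div}\mathcal Bf=f$ and
$$\|D\mathcal Bf\|_q\le C_1\,q\,\|f\|_q\qquad(p\le q<\infty),\qquad C_1=C_1(\Omega,p). \tag{2.3}$$
For bounded $\Omega$, the operator $\mathcal B$ preserves $C_c^\infty(\Omega)$. It also maps functions in $C^{0,1/2}(\mathbb R^n)$ vanishing outside $\Omega$ boundedly to fields in $C^{1,1/2}(\mathbb R^n)$ vanishing outside $\Omega$.

These facts hold because $\mathcal B$ is assembled, by a finite partition of unity, from support-preserving pseudodifferential operators of order $-1$ on star-shaped domains [Ga, §III.3; CM]. The linear growth in $q$ is the usual Calderón–Zygmund bound.

## 3. Approximating a bounded function by one derivative

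Write $x=(x',x_n)$.

**Proposition 3.** *Let $g\in L^p(\mathbb R^n)$ with $|g|\le1$, and let $0<\varepsilon\le1/2$. There are a map $X:\mathbb R^n\to\mathbb R^n$ with $\operatorname{Lip}(X-\mathrm{id})\le\varepsilon$ and a continuous Sobolev function $h$ such that*
$$|g\circ X-\partial_nh|\le\varepsilon\quad\text{a.e.},$$
$$|\{X\ne\mathrm{id}\}|+\int|Dh|^q\le C(n,p,q,\varepsilon)\int|g|^p\qquad\text{for every }1\le q<\infty.$$
*Suppose in addition that $g=0$ on $\Sigma=\{x_n\le\gamma(x')\}$, where $\varepsilon(1+\operatorname{Lip}\gamma)\le1/2$. Then we can also arrange $h=0$ on $X^{-1}(\Sigma)$, with $C$ depending also on $\operatorname{Lip}\gamma$.*

In the next three lemmas, $g$ is a Borel function with $|g|\le1$, and $0<\theta\le\theta_*(n)$ with $\theta_*(n)$ small. All constants, including those in $O(\cdot)$, depend only on $n$. For $0\le\alpha\le1$ define the *excess*
$$\mathcal E_\alpha(g,h)=\int_{\mathbb R^n}\big(|g-\partial_nh|-\alpha\big)_+ .$$
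Given a $1$-Lipschitz function $s\ge0$, put
$$G=\{s>0\},\qquad \bar g(x)=\int_{[0,1]^n}g\big(x+\theta s(x)z\big)\,dz. \tag{3.1}$$

Lemma 4 shows that a suitable average $\bar g$ has no excess above a slightly larger threshold. Lemma 5 imitates this averaging by a change of variables.

**Lemma 4.** *Let $h$ be $K$-Lipschitz with $K\ge1$, and let $\mathcal E=\mathcal E_\alpha(g,h)<\infty$. There are a $1$-Lipschitz function $s\ge0$ and a $CK$-Lipschitz function $h^*$ such that*
$$|G|\le C\theta^{-n-1}\mathcal E,\qquad h^*=h\ \text{ outside }G,\qquad|\bar g-\partial_nh^*|\le\alpha+C\theta\ \text{ a.e.}$$

*Proof.* Put $e=g-\partial_nh$ and $f=(|e|-\alpha)_+$. For $L\ge1$ define
$$D_L=\operatorname{diag}(1,\dots,1,L),\qquad \mathsf A_L\varphi(x,r)=\int_{[0,1]^n}\varphi(x+rD_Lz)\,dz.$$
Let $\mathcal M$ be the uncentred maximal operator for the norm $|x|_K=|D_K^{-1}x|$. Its weak $(1,1)$ constant is independent of $K$, by a linear change of variables. Thus the open set $G=\{\mathcal Mf>\theta^{n+1}\}$ has measure at most $C\theta^{-n-1}\mathcal E$.

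Let $s$ be the distance to $G^c$ in the norm $|\cdot|_K$. It is $1$-Lipschitz, and it is $K^{-1}$-Lipschitz in $x_n$.

Fix $x\in G$ and put $r=\theta s(x)$. The $|\cdot|_K$-ball of radius $2s(x)$ about $x$ meets $G^c$. It contains the box $x+rD_K[0,1]^n$, which fills a fraction $c\theta^n$ of it. Hence $\mathsf A_Kf(x,r)\le C\theta$, and so
$$\mathsf A_K|e|(x,r)\le\alpha+C\theta,\qquad \mathsf A_K|\partial_nh|(x,r)\le C. \tag{3.2}$$

For all $x\in\mathbb R^n$ and $r\ge0$, define
$$k(x,r)=r\int_1^K\!\!\int_{[0,1]^n}z_n\,g(x+rD_Lz)\,dz\,dL.$$
We claim that $k$ is $CK$-Lipschitz in $(x,r)$, and that for $r>0$
$$\partial_{x_n}k=\mathsf A_Kg-\mathsf A_1g.$$
For smooth $g$, the identity is the fundamental theorem of calculus in $L$. For the Lipschitz bound, note that on $g(x+rD_Lz)$ the operators $r\nabla_x$ and $r\partial_r$ act as $D_L^{-1}\nabla_z$ and $z\cdot\nabla_z$. Integrating by parts in $z$ gives a bound using only $|g|\le1$. Both claims pass to Borel $g$ by mollification.

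Let $\Phi=\mathsf A_Kh-k$. This function is Lipschitz on $\mathbb R^n\times[0,\infty)$, is $CK$-Lipschitz in $x$, and has $\Phi(x,0)=h(x)$. For $r>0$,
$$\partial_{x_n}\Phi=\mathsf A_1g-\mathsf A_Ke\ \text{ everywhere},\qquad|\partial_r\Phi|\le CK+K\,\mathsf A_K|\partial_nh|\ \text{ a.e.}$$
The right sides are continuous. By (3.2), $\Phi$ is therefore $CK$-Lipschitz near each point $(x,\theta s(x))$ with $x\in G$.

Set $h^*(x)=\Phi(x,\theta s(x))$. Almost everywhere in $G$ we have $|Dh^*|\le CK$ and
$$\partial_nh^*(x)=\bar g(x)-\mathsf A_Ke(x,\theta s(x))+O(K\cdot\theta/K).$$
With (3.2), this gives the required estimate in $G$. Almost everywhere outside $G$ we have $Dh^*=Dh$, $\bar g=g$ and $f\le\theta^{n+1}$, so the estimates hold there too. ∎

**Lemma 5.** *Let $s\ge0$ be $1$-Lipschitz with $|G|<\infty$, and let $0<\delta<1$. There are a map $\chi$, with $\chi=\mathrm{id}$ outside $G$ and $\operatorname{Lip}(\chi-\mathrm{id})\le C\theta$, and functions $v,R$ such that*
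$$g\circ\chi=\bar g+\partial_nv+R+O(\theta)\quad\text{a.e.},$$
$$\|R\|_2^2\le C\delta|G|,\qquad\|Dv\|_2^2\le C\theta^{-4}\delta^{-2n-2}|G|.$$

*Proof.* **Step 1: the random map.** The function $s$ is bounded because $|G|<\infty$. Partition $G$ into the maximal dyadic cubes $Q_j$, with side $\ell_j$ and centre $x_j$, on which $s\ge10n\ell_j$. By maximality,
$$7n\ell_j\le s\le25n\ell_j\quad\text{on }B_j:=B(x_j,3n\ell_j).$$
Write $i\sim j$ if $B_i$ meets $B_j$. Then $i\sim j$ implies that $\ell_i$ and $\ell_j$ are comparable, and each $j$ has at most $C$ such neighbours.

With $|\cdot|_1$ denoting the $\ell^1$ norm, put
$$t_j(x)=(n\ell_j-|x-x_j|_1)_+,\qquad\psi_j=\min(1,t_j/\ell_j).$$
Both functions are supported in $B_j$. On $Q_j$ we have $\psi_j=1$, and $\partial_nt_j=\pm1$ a.e.

Define $\tau:\mathbb R^n\to[0,1]^n$ by $\tau(y)_i=2\operatorname{dist}(y_i,\mathbb Z)$. Let all the $Y_j$ and $Z_j$ be independent and uniform on $[0,1]^n$. Set
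$$\chi_1(x)=x+\theta s(x)\,\tau\Big(\sum_j\psi_j(x)Y_j\Big),\qquad\chi_2(x)=x+\theta^2\sum_jt_j(x)Z_j,\qquad\chi=\chi_1\circ\chi_2.$$
The displacements $\chi_1-\mathrm{id}$ and $\chi_2-\mathrm{id}$ are bounded by $C\theta s$ and $C\theta^2s$ respectively. They are locally $C\theta$-Lipschitz in $G$ and vanish outside $G$, so they are globally $C\theta$-Lipschitz. Thus $\operatorname{Lip}(\chi-\mathrm{id})\le C\theta$. Also $\chi_2(Q_j)\subset B_j$.

**Step 2: the mean.** For $x\in Q_j$, the variable $Y_j$ has coefficient $1$, so $\tau(\sum_i\psi_i(x)Y_i)$ is uniform on $[0,1]^n$. Hence $\mathbb E\,g(\chi_1(x))=\bar g(x)$ for every $x$.

If $|y-x|\le C\theta^2s(x)$, the cubes defining $\bar g(x)$ and $\bar g(y)$ differ by a fraction $O(\theta)$ of their volume. Therefore
$$\mathbb E(g\circ\chi)=\mathbb E(\bar g\circ\chi_2)=\bar g+O(\theta).$$
Put $F=g\circ\chi-\mathbb E(g\circ\chi)$. Then $|F|\le2$, and $F=0$ outside $G$.

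**Step 3: frequencies near $\xi_n=0$.** Let $\kappa=\theta^2\delta^{n+1}$. Let $\Pi$ be the Fourier projection in $L^2$ onto the set $\Gamma=\{|\xi_n|\le\kappa|\xi|\}$. We claim that
$$\mathbb E\|\Pi(1_{Q_j}\,g\circ\chi)\|_2^2\le C\delta|Q_j|. \tag{3.3}$$

Up to a null set, $Q_j$ splits into at most $C$ nonrandom open convex polytopes on which every $t_i$ is affine. It suffices to treat one such polytope $T$. On $T$, the map $\chi_2$ agrees with an affine map $a(x)=Ax+c$, where $|A-I|\le1/2$ and
$$Ae_n=e_n\pm\theta^2Z_j+(\text{terms independent of }Z_j).$$
If $A^T\eta\in\Gamma$, then $|\eta\cdot Ae_n|\le2\kappa|\eta|$. For $\eta\ne0$, the variable $Z_j\cdot\eta/|\eta|$ has density at most $\sqrt n$. Hence
$$\mathbb P(A^T\eta\in\Gamma)\le C\kappa\theta^{-2}=C\delta^{n+1}.$$

Condition on the $Y_i$, so that $f=g\circ\chi_1$ is fixed. For each fixed cube $q$, Plancherel's theorem gives
$$\mathbb E\|\Pi((f1_q)\circ a)\|_2^2=\mathbb E\int\frac{1_\Gamma(A^T\eta)}{|\det A|}\,|\widehat{f1_q}(\eta)|^2\,d\eta\le C\delta^{n+1}|q|. \tag{3.4}$$

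Take a fixed grid of cubes $q$ of side $\delta\ell_j$. The set $a(T)\subset B_j$ is convex, so the cubes meeting its boundary have total measure at most $C\delta|Q_j|$. Since $1_T\,g\circ\chi=(f1_{a(T)})\circ a$, it follows that
$$\|\Pi(1_T\,g\circ\chi)\|_2\le C(\delta|Q_j|)^{1/2}+\sum_{q\subset B_j}\|\Pi((f1_q)\circ a)\|_2.$$
The sum has at most $C\delta^{-n}$ terms. Cauchy–Schwarz and (3.4) now give (3.3).

**Step 4: summation.** The random functions $F_j=1_{Q_j}F$ have expectation zero, and $F_j$ depends only on the $(Y_i,Z_i)$ with $i\sim j$. So for each $j$ we have $\mathbb E\langle\Pi F_i,\Pi F_j\rangle=0$ for all but $C$ indices $i$. A variance is at most the corresponding second moment, so (3.3) gives
$$\mathbb E\|\Pi F\|_2^2\le C\sum_j\mathbb E\|\Pi F_j\|_2^2\le C\delta|G|.$$
Fix an outcome with $\|\Pi F\|_2^2\le C\delta|G|$, and put $R=\Pi F$. The vector field with Fourier transform $1_{\Gamma^c}\,\xi\,\xi_n^{-1}\widehat F$ is real and curl free, so it equals $Dv$ for some $v$. Then $\partial_nv=F-R$ and $\|Dv\|_2\le2\kappa^{-1}|G|^{1/2}$. ∎

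The bounds in Lemma 5 do not involve the constant $K$ of Lemma 4. This allows us to iterate.

**Lemma 6.** *There is $\nu=\nu(n)$ with the following property. Under the hypotheses of Lemma 4, there are $\chi$ and $\tilde h$ such that*
$$\operatorname{Lip}(\chi-\mathrm{id})\le C\theta,\qquad\operatorname{Lip}\tilde h\le CK+\theta^{-\nu},$$
$$|\{\chi\ne\mathrm{id}\}\cup\{\tilde h\ne h\}|\le\theta^{-\nu}\mathcal E,\qquad\mathcal E_{\alpha+C\theta}(g\circ\chi,\tilde h)\le\theta\,\mathcal E.$$

*Proof.* Apply Lemma 4, and then Lemma 5 with $\delta=\theta^{n+4}$. For some $\nu_0=\nu_0(n)$ we get
$$\|R\|_2^2\le C\theta^3\mathcal E,\qquad\|Dv\|_2^2\le\theta^{-\nu_0}\mathcal E.$$
Let $\mu=\theta^{-\nu_0-2}$. Using the truncations (2.2), put $\tilde h=h^*+v_\mu-v_\theta$.

This function is $C(K+\mu)$-Lipschitz. It agrees with $h$ outside a set of measure at most $|G|+C\theta^{-2}\|Dv\|_2^2$. Since $|Dv_\theta|\le C\theta$ and $|R|\le\theta+R^2/\theta$,
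$$|g\circ\chi-\partial_n\tilde h|\le\alpha+C\theta+|Dv-Dv_\mu|+R^2/\theta.$$
The last two terms have integral at most $C\theta^2\mathcal E\le\theta\mathcal E$. ∎

*Proof of Proposition 3.* Choose a Borel representative of $g$. Start from $X_0=\mathrm{id}$, $h_0=0$ and $\alpha_0=\varepsilon/4$. The initial excess is
$$\mathcal E^{(0)}=\int(|g|-\varepsilon/4)_+\le C(p,\varepsilon)\int|g|^p.$$
At stage $k$, apply Lemma 6 to $(g\circ X_k,h_k,\alpha_k)$ with $\theta_k=c\varepsilon2^{-k}$. This gives $\chi_k$ and $h_{k+1}$. Put $X_{k+1}=X_k\circ\chi_k$ and $\alpha_{k+1}=\alpha_k+C\theta_k$. If $c=c(n)$ is small, then for all $k$
$$\alpha_k\le\varepsilon/2,\qquad\operatorname{Lip}(X_k-\mathrm{id})\le\varepsilon,\qquad\mathcal E_{\alpha_k}(g\circ X_k,h_k)\le2^{-k(k-1)/2}\mathcal E^{(0)}.$$

Let $d_k=h_{k+1}-h_k$, $L_k=1+\operatorname{Lip}d_k$ and $m_k=|\{\chi_k\ne\mathrm{id}\}\cup\{d_k\ne0\}|$. Lemma 6 gives
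$$L_k\le C_\varepsilon^{k+1},\qquad m_k\le C_\varepsilon^{k+1}\,2^{-k(k-1)/2}\,\mathcal E^{(0)}. \tag{3.5}$$
An $L$-Lipschitz function that vanishes outside a set of measure $m$ is bounded by $CLm^{1/n}$. So $X_k$ and $h_k$ converge uniformly, to $X$ and $h$ say. For each finite $q\ge1$,
$$\sum_k\|Dd_k\|_q\le\sum_kL_km_k^{1/q}\le C_{q,\varepsilon}\,(\mathcal E^{(0)})^{1/q}.$$
Also $|\{X\ne\mathrm{id}\}|\le\sum m_k\le C_\varepsilon\mathcal E^{(0)}$. By Borel–Cantelli, $X_k(x)$ is eventually constant for a.e. $x$. Moreover $Dh_k\to Dh$ a.e. Fatou's lemma now yields $|g\circ X-\partial_nh|\le\varepsilon/2$ a.e.

For the last assertion, note that $x\mapsto X(x)_n-\gamma(X(x)')$ is Lipschitz and increases in $x_n$ at rate at least $1/2$. So $X^{-1}(\Sigma)=\{x_n\le\tilde\gamma(x')\}$, with $\operatorname{Lip}\tilde\gamma\le C(1+\operatorname{Lip}\gamma)$. A vertical shear preserves measure and $\partial_n$, so in modifying $h$ we may assume $\tilde\gamma=0$.

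Let $a_k(x')=d_k(x',0)$. On almost every vertical line $d_k$ vanishes somewhere, so $\int|a_k|\,dx'\le\|\partial_nd_k\|_1\le L_km_k$. Define
$$\tilde d_k(x)=\operatorname{sgn}a_k(x')\,\big(|a_k(x')|-\theta_k|x_n|\big)_+.$$
This function is $L_k$-Lipschitz, satisfies $|\partial_n\tilde d_k|\le\theta_k$, and vanishes outside a set of measure $2L_km_k/\theta_k$. It agrees with $d_k$ on $\{x_n=0\}$.

Replace $h$ by $1_{\{x_n>0\}}\sum_k(d_k-\tilde d_k)$. By (3.5), continuity and the integral bounds persist. On $\{x_n>0\}$, the derivative $\partial_nh$ changes by at most $\sum\theta_k\le\varepsilon/2$. On $\{x_n<0\}$, both $h$ and $g\circ X$ vanish. ∎

## 4. Densities uniformly close to one

**Lemma 7.** *There is $\varepsilon_*=\varepsilon_*(\Omega,p,P)>0$ with the following property. If $\rho$ is as in Theorem 2 and $\|\rho-1\|_\infty\le\varepsilon_*$, there is an admissible $H$, equal to the identity outside $\Omega$, with $J_H=\rho$ in $\Omega$ and $N_P(H)\le C\int_\Omega|\rho-1|^p$.*

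*Proof.* By approximation and compactness, we may assume that $g=\rho-1$ lies in $C_c^\infty(\Omega)$, has mean zero if $\Omega$ is bounded, and satisfies $|g|\le\varepsilon:=2\varepsilon_*\le1/4$.

Fix $m\in\mathbb N$ and let $t_k=k/m$. We construct smooth bi-Lipschitz diffeomorphisms $H_t$, with Jacobians $J_t$, starting from $H_0=\mathrm{id}$. For $t\in[t_k,t_{k+1}]$ let
$$\partial_tH_t=v_t\circ H_t,\qquad v_t=\mathcal B\omega_k,\qquad\omega_k=(g/J_{t_k})\circ H_{t_k}^{-1}.$$
This is allowed because $\omega_k\in C_c^\infty(\Omega)$ and $\int\omega_k=\int g$. Since $\partial_t\log J_t=\omega_k\circ H_t$, induction gives $|\log J_t|\le2\varepsilon t$. In particular $1/2\le J_t\le2$, and $\|\omega_k\|_q\le2\|g\|_q$ for all $q\ge1$.

Let $\ell=\int_0^1|Dv_t|\circ H_t\,dt$. Gronwall's inequality gives $|DH_t-I|\le e^\ell-1$. By (2.3), $\|\ell\|_q\le4C_1q\|g\|_q$ for $q\ge p$. Choose $\varepsilon$ so that $8eC_1P\varepsilon\le1$. For $q\in\{p,P\}$,
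$$\|e^\ell-1\|_q\le\sum_{j\ge1}\frac{\|\ell\|_{jq}^j}{j!}\le\sum_{j\ge1}\frac{(4C_1jq)^j}{j!}\,\varepsilon^{j-1}\|g\|_q\le C\|g\|_q.$$
Hence $N_P(H_t)\le C\int|g|^p$, uniformly in $t$ and $m$. By (2.1), the maps $H_t^{-1}$ are uniformly equicontinuous. The fields $v_t$ are bounded uniformly in $m$, because the $\omega_k$ are bounded in $L^1\cap L^\infty$.

It remains to identify the Jacobian. For $t\in[t_k,t_{k+1}]$, the point $y=H_{t_k}^{-1}(H_t(x))$ satisfies $|y-x|\to0$ uniformly as $m\to\infty$, and
$$\partial_t\log\frac{J_t}{1+tg}(x)=\frac{g}{J_{t_k}}(y)-\frac{g}{1+tg}(x).$$
Thus $E_k=\|\log(J_{t_k}/(1+t_kg))\|_\infty$ satisfies $E_0=0$ and $E_{k+1}\le(1+C/m)E_k+o(1/m)$, uniformly in $k$. So $J_1\to1+g$ uniformly as $m\to\infty$. Compactness completes the proof. ∎

## 5. Proof of Theorem 2

Extend $\rho$ by $1$ outside $\Omega$, and write $\mathcal D=\int|\rho-1|^p$. Constants in $O(\cdot)$ now depend only on $\Omega$.

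**Step 1: a reduction.** It suffices to prove the theorem, for all $P$, when $\|\rho-1\|_\infty\le\beta$, where $\beta=\beta(\Omega)>0$ is *independent of $P$*.

To see this, put $\rho_j=1+j(\rho-1)/M$ for $0\le j\le M$. Choose $M=M(\beta,\lambda,\Lambda)$ so that $|\rho_j/\rho_{j-1}-1|\le\beta$. Given $\phi_{j-1}$ with Jacobian $\rho_{j-1}$, solve
$$J_{\psi_j}=(\rho_j/\rho_{j-1})\circ\phi_{j-1}^{-1}$$
with exponent $2^MP$, and put $\phi_j=\psi_j\circ\phi_{j-1}$. For bounded $\Omega$, the right side has integral $\int_\Omega\rho_j=|\Omega|$, as required. By (2.1), $N_P(\phi_M)\le C\mathcal D$.

From now on $\|\rho-1\|_\infty\le\beta$. We will prove the following.

**Claim.** *For each $\varepsilon\in(0,\beta]$ there is an admissible $T$, equal to the identity outside $\Omega$, such that*
$$\rho/J_T=1+O(\varepsilon),\qquad N_Q(T)\le C(\Omega,p,Q,\varepsilon)\,\mathcal D\quad\text{for all }Q\in[p,\infty).$$

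**Step 2: the Claim implies the theorem.** Put $\rho_T=(\rho/J_T)\circ T^{-1}$. If $\Omega$ is bounded, then $\int_\Omega\rho_T=\int_\Omega\rho$. Since $J_T$ is bounded, $|J_T-1|\le C|DT-I|$, and so
$$\int|\rho_T-1|^p\le C\big(\mathcal D+N_p(T)\big). \tag{5.1}$$
Choose $\varepsilon$ so small that Lemma 7 applies to $\rho_T$ with exponent $2P$, and let $H$ be the resulting map. Then $\phi=H\circ T$ has Jacobian $\rho$, and $N_P(\phi)\le C\mathcal D$ by (2.1).

**Step 3: the Claim for $\Omega=\mathbb R^n$.** Apply Proposition 3 to $g=\rho-1$. Then $|\partial_nh|\le2\beta\le1/2$ a.e. By continuity, $h$ is $\frac12$-Lipschitz on every vertical line. So $\mathrm{id}+he_n$ is a homeomorphism, with Jacobian $1+\partial_nh$. Put
$$T=X\circ(\mathrm{id}+he_n)\circ X^{-1}. \tag{5.2}$$
Since $J_X=1+O(\varepsilon)$, we have $J_T=1+g+O(\varepsilon)$. The bounds on $N_Q(T)$ follow from Proposition 3 and (2.1).

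**Step 4: bounded $\Omega$, in one chart.** Cover $\overline\Omega$ by open balls $B_1,\dots,B_m$ such that $\Omega\cap3B_i=3B_i\setminus\Sigma_i$, where $\Sigma_i$ is a Lipschitz subgraph in suitably rotated coordinates. For interior balls, take $\Sigma_i$ to be a half-space disjoint from $3B_i$.

Fix one chart $(B,\Sigma)$ and a function $g$ with $|g|\le\beta$ that vanishes outside $\Omega\cap2B$. Take $X$ and $h$ from Proposition 3, with $h=0$ on $X^{-1}(\Sigma)$. By the monotonicity noted in that proof, every point of $X^{-1}(3B)$ is within vertical distance $C(\Omega)$ of $X^{-1}(\Sigma)$. Integrating along vertical lines gives
$$h=O(\beta)\ \text{ on }X^{-1}(3B),\qquad\|h\|_{L^q(X^{-1}(3B))}\le C\|\partial_nh\|_q. \tag{5.3}$$

Choose $\zeta\in C_c^\infty(3B)$ with $\zeta=1$ on $2B$, and put
$$\tilde h=(\zeta\circ X)\,h,\qquad b=(h\circ X^{-1})\,\partial_n\zeta.$$
Then
$$\partial_n\tilde h=(g+b)\circ X+O(\varepsilon),\qquad b=O(\beta),\qquad gb=0.$$
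Since $\int|g|^p\le|\Omega|$, Morrey's inequality bounds the $C^{0,1/2}$ norm of $b$ in terms of $\Omega,p,\varepsilon$.

For small $\beta$ we have $|\partial_n\tilde h|\le1/2$. Define $\Theta$ by (5.2) with $\tilde h$ in place of $h$. This map is admissible and equals the identity outside $\Omega$. Using (5.3) and $1+g+b=(1+g)(1+b)$, we obtain
$$\Theta-\mathrm{id}=O(\beta),\qquad N_Q(\Theta)\le C_{Q,\varepsilon}\int|g|^p,$$
$$\log J_\Theta=\log(1+g)+\log(1+b)+O(\varepsilon).$$

**Step 5: combining the charts.** Partition $\Omega$ into measurable sets $E_i\subset B_i$, and let $T_0=\mathrm{id}$. Given $T_{i-1}$, apply Step 4 in the $i$th chart to
$$g_i=\big((\rho-1)1_{E_i}\big)\circ T_{i-1}^{-1}.$$
This gives $\Theta_i$ and $b_i$. Put $T_i=\Theta_i\circ T_{i-1}$. The total displacement is $O(\beta)$, so $g_i$ does vanish outside $\Omega\cap2B_i$ if $\beta=\beta(\Omega)$ is small.

By (2.1), $N_Q(T_i)\le C_{Q,\varepsilon}\mathcal D$ for all $Q$. Summing the logarithms of the Jacobians gives
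$$\log\rho_{T_m}=-\sum_i\log(1+b_i)\circ T_{i-1}\circ T_m^{-1}+O(\varepsilon).$$
The sum is $O(\beta)$. Since $\mathcal D\le|\Omega|$, it has a modulus of continuity depending only on $\Omega,p,\varepsilon$.

Exponentiate this continuous part, mollify it, and add a constant of size $O(\varepsilon)$. We obtain a smooth function $\sigma:\mathbb R^n\to[1/2,2]$ with
$$\operatorname{Lip}\sigma\le C_\varepsilon,\qquad\int_\Omega\sigma=|\Omega|,\qquad|\rho_{T_m}-\sigma|\le C_0\varepsilon\ \text{ in }\Omega,$$
where $C_0=C_0(\Omega)$. If $|\sigma-1|\le3C_0\varepsilon$ in $\Omega$, then $T=T_m$ proves the Claim.

**Step 6: removing the smooth factor.** Otherwise, by the Lipschitz bound on $\sigma$, we have $|\rho_{T_m}-1|\ge C_0\varepsilon$ on a set of measure at least $c_\varepsilon>0$. By (5.1), $\mathcal D\ge c'_\varepsilon>0$.

It therefore suffices to find a $C_\varepsilon$-bi-Lipschitz map $\Psi$, equal to the identity outside $\Omega$, with $J_\Psi=\sigma$ in $\Omega$. Indeed, we then have $N_Q(\Psi)\le C_{Q,\varepsilon}\mathcal D$, and $T=\Psi\circ T_m$ proves the Claim.

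In the coordinates of the $i$th chart, put
$$w_i(x)=e_n\int_{\gamma_i(x')}^{x_n}(\sigma-1)(x',t)\,dt$$
above the graph, and $w_i=0$ on $\Sigma_i$. Let $\eta_i\in C_c^\infty(B_i)$ sum to $1$ on $\overline\Omega$. Then
$$\operatorname{div}\sum_i\eta_iw_i=(\sigma-1)1_\Omega+f,\qquad f=\sum_i\nabla\eta_i\cdot w_i.$$
The function $f$ is Lipschitz on $\mathbb R^n$, vanishes outside $\Omega$, and has mean zero. So $w=\sum_i\eta_iw_i-\mathcal Bf$ is $C_\varepsilon$-Lipschitz, vanishes outside $\Omega$, and has divergence $\sigma-1$ in $\Omega$.

Following Moser, let $\sigma_t=(1-t)\sigma+t$, and let $\Psi_t$ be the flow of the Lipschitz field $w/\sigma_t$. Since $\partial_t\sigma_t+\operatorname{div}w=0$ in $\Omega$, Liouville's formula gives $(\sigma_t\circ\Psi_t)J_{\Psi_t}=\sigma$ a.e. in $\Omega$. Take $\Psi=\Psi_1$. ∎

## 6. Proof of Theorem 1

Choose a set $U_0\subset U$ of full measure on which $u$ is injective, and which is a countable union of compact sets on which $u$ is Lipschitz. Let $V=u(U_0)$. Define $\rho=(1/J_u)\circ u^{-1}$ on $V$ and $\rho=1$ elsewhere.

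By the area formula, $u$ pushes Lebesgue measure on $U$ forward to $\rho1_V\,dy$. Moreover $1/\Lambda\le\rho\le1/\lambda$ a.e., and
$$\int|\rho-1|^p=\int_U|1-J_u|^pJ_u^{1-p}\le\lambda^{1-p}\int_U|1-J_u|^p.$$

Take $\phi$ from Theorem 2 with $\Omega=\mathbb R^n$ and $P=\max\{p,\,p/(p-1)\}$, and put $S=\phi\circ u$. The chain rule gives $DS=D\phi(u)Du$, so $J_S=1$ a.e. By change of variables, $S$ pushes Lebesgue measure on $U$ forward to Lebesgue measure on $\phi(V)$. Finally,
$$\int_U|DS(Du)^{-1}-I|^p=\int_V|D\phi-I|^p\rho\le C\int_U|1-J_u|^p.$$
This is (1.2), and (b) follows at once.

For (a), let $B$ be a closed ball of radius $d$ containing $u(U)$. Add a constant to $\phi$ so that $\phi-\mathrm{id}$ has mean zero on $B$. Poincaré's inequality gives
$$\int_U|S-u|^p\le\lambda^{-1}\int_B|\phi-\mathrm{id}|^p\le Cd^p\int_B|D\phi-I|^p,$$
which yields (1.1).

For (c), we have $\int_\Omega(\rho-1)=|U|-\int_UJ_u=0$, so Theorem 2 applies on $\Omega$. The argument is the same, now using Poincaré's inequality for functions vanishing on $\partial\Omega$. ∎

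## 7. Sharpness

Let $U$ be the unit ball and $L\ge4$. Let $C_p(L)$ be the best constant in
$$\inf_S\|DS-Du\|_p\le C_p(L)\,\|1-J_u\|_p.$$
Here $u$ ranges over bi-Lipschitz maps with $|Du|\le L$ and $1/2\le J_u\le2$. The infimum is over measure-preserving $S\in W^{1,p}$ with $J_S=1$ a.e.

**Proposition 8.** *For $1<p<\infty$ we have $c(n,p)L\le C_p(L)\le C(n,p)L$. For $p=1$ and $p=\infty$ we have $C_p(L)=\infty$.*

*Proof.* The upper bound is Theorem 1.

Suppose that $1<p\le\infty$ and $C_p(L)<M$. Let $A=\operatorname{diag}(L/2,2/L,1,\dots,1)$. Given a nonzero $f\in C^\infty(\overline U)$, choose a smooth $w$ with $\operatorname{div}w=f$.

Apply the inequality to $u_t=A(x+tw)$ for small $t>0$, and write the approximating map as $u_t-tAy_t$. Then
$$\|ADy_t\|_p\le M\|f\|_p,\qquad\det\big(I+tD(w-y_t)\big)=1.$$
Expanding the determinant shows that $\operatorname{div}(w-y_t)\to0$ in measure. These functions are bounded in $L^p$ with $p>1$, so they also tend to $0$ in $L^1$. After subtracting constants, a weak limit $y$ of the $y_t$ satisfies
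$$\operatorname{div}y=f,\qquad\|ADy\|_p\le M\|f\|_p. \tag{7.1}$$

If $p=\infty$, rescaling and weak-$*$ limits would make every bounded function on $\mathbb R^n$ the divergence of a Lipschitz field. This is false [Pr, Mc].

If $p<\infty$, take $f_k=\sin(kx_1)$, and let $y^k$ solve (7.1) with mean zero. The $y^k$ are precompact in $L^1$. Fix $\zeta\in C_c^\infty(U)$ with $\int\zeta=1$. For $i\ge2$,
$$\int\zeta f_k\,\partial_iy_i^k=-\int f_k\,y_i^k\,\partial_i\zeta\to0.$$
Hence
$$\tfrac12=\lim_k\int\zeta f_k^2=\lim_k\int\zeta f_k\,\partial_1y_1^k\le CM/L,$$
which is the lower bound.

For $p=1$, take
$$u(x)=\frac{x}{|x|}\Big(|x|^n-\tfrac12\min(|x|,\delta)^n\Big)^{1/n}.$$
This map is bi-Lipschitz with $|Du|\le2$. Its Jacobian is $1/2$ on $B_\delta$ and $1$ elsewhere, so $\|1-J_u\|_1=c\delta^n$.

If $S$ is measure preserving, then $|\{|S|<t\}|\le|B_t|$ for all $t$. So the radially increasing rearrangement of $|S|$ is at least $|x|$. The function $|u|$ is radially increasing and at most $|x|$. Rearrangement is a contraction in $L^q$, so for $q=n/(n-1)$,
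$$\|S-u\|_q\ge\big\||x|-|u|\big\|_q\ge c\,\delta^n\big(\log(1/\delta)\big)^{1/q}.$$
The same holds for every translate of $S$. The Sobolev–Poincaré inequality therefore gives $\|DS-Du\|_1\ge c\,\delta^n(\log(1/\delta))^{1/q}$. Letting $\delta\to0$ completes the proof. ∎
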